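\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Solving Random Triangular Ising Antiferromagnets\\ by an Exact Loopwise Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galam and Koseleff built the triangular Ising antiferromagnet from three-spin loops coupled by a mean field, and reported Wannier's absence of order at $T>0$. Here the mean field closure is replaced by an exact one which needs no translation invariance. It applies to all $\pm J$ models whose up triangles are frustrated, the down triangles being frustrated or not in any pattern. None of these models orders at any $T>0$. Along the lattice axes none has a longer correlation length than the uniform antiferromagnet. Any positive density of independently placed unfrustrated down triangles removes the transition at $T=0$, leaving a bounded correlation length. The same one-loop criterion gives the exact critical temperature of the triangular ferromagnet.
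\end{abstract}

\section{Introduction}

Frustrated systems are hard to control at low temperature, and more so when they are random. Most correlation inequalities are lost with the sign of the couplings, and Fourier analysis is lost with the periodicity.

The reference case is the Triangular Ising Antiferromagnet (TIA). In 1950 Wannier and Houtappel showed that it has no transition at $T>0$ \cite{W,H}. Stephenson then computed its correlations along a lattice axis \cite{S}. With $\kappa=|J|/k_BT$, they decay as $(\tanh\kappa)^r$, up to a power of $r$ and an oscillating factor. At $T=0$ the decay is only as $r^{-1/2}$.

Ordinary mean field theory misses this behavior. Disorder at all $T>0$ was obtained with the hard-spin method \cite{NB} and with a suitable cluster variation approximation \cite{PP}. Galam and Koseleff \cite{GK} applied the simpler loopwise scheme of \cite{G}, and proposed it as a route to random frustrated systems. None of these methods comes with an error bound.

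On the exact side, the free energy has been derived rigorously for uniform couplings of any sign \cite{AU}, and periodic frustrated triangular models have been classified through their spectral curves \cite{TR}. Layered disorder can also be solved \cite{Se}. For sign disorder in both directions, the standard rigorous bounds compare the model with a percolation process governed by $|J|$, and stop at a non-zero temperature \cite{N}. Numerical work shows that a few unfrustrated plaquettes act as a singular perturbation of a fully frustrated model \cite{LMM}.

In this paper the loops of \cite{GK} are kept and their coupling is treated exactly. Three results follow.
\begin{enumerate}
\item A condition on each isolated loop excludes ordering, for couplings of any sign and without periodicity. Frustrated loops meet it at every $T>0$ (Theorem 1).
\item With frustrated loops, Stephenson's decay $(\tanh\kappa)^r$ is an upper bound, up to a factor linear in $r$, for every realization of the disorder (Theorem 2).
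\item With any positive density of random unfrustrated down triangles, the decay is exponential uniformly down to $T=0$ (Theorem 3).
\end{enumerate}

We use the Kac--Ward formula and the extra-edge representation of correlations of Kager, Lis and Meester \cite{KLM}. The norm estimate behind Theorem 1 is that of \cite{KLM,L}, applied after a star-triangle transformation \cite{F} with imaginary weights. Theorems 2 and 3 go beyond what this norm gives. They combine Agmon's exponential weights \cite{A} with an exact identity for one loop. Theorem 3 also uses the idea that a magnetic flux yields a Hardy inequality \cite{LW}. To our knowledge the three statements are new for non-periodic frustration.

Section 2 defines the models and Section 3 the scheme. The random antiferromagnet is treated in Section 4 and the ferromagnet in Section 5.

\section{Frustration with quenched disorder}

The lattice has unit spacing and horizontal rows. An up triangle $\Delta$ is called a \emph{loop}. Each bond belongs to exactly one loop. For a finite set $\Lambda$ of loops, $\av{\cdot}$ is the average with weight
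\[
\exp\Big(\sum_{\Delta\in\Lambda}\ \sum_{uv\subset\Delta}K_{uv}S_uS_v\Big),\qquad K_{uv}=J_{uv}/k_BT,\quad S_u=\pm1 .
\]
Boundaries are free unless stated otherwise. No constant below depends on $\Lambda$.

Label the top, left and right sites of a loop by $k=0,1,2$ (mod 3). Its Boltzmann factor is proportional to
\begin{equation}\label{loop}
1+t_{01}S_0S_1+t_{12}S_1S_2+t_{20}S_2S_0 ,
\end{equation}
where $t_{kl}$ is the correlation of $S_k$ and $S_l$ in the \emph{isolated} loop. We set $t=0$ outside $\Lambda$.

A \emph{corner} is a pair $e=(v_e,\Delta_e)$ made of a site and a loop containing it. Corners are the edges of a honeycomb lattice, whose \emph{nodes} are the sites and the loop centers. Each hexagon surrounds one down triangle. At every node the three corners carry the labels $0,1,2$ in counterclockwise order.

We say that a model has \emph{frustrated loops} if in each loop the three couplings have a common modulus $\kappa_\Delta\ge0$ and their signs multiply to $-1$. There are then signs $\eta_e=\pm1$ on the corners such that, within each loop,
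\begin{equation}\label{a}
K_{kl}=-\kappa_\Delta\eta_k\eta_l,\qquad t_{kl}=-a_\Delta\eta_k\eta_l,\qquad
a_\Delta=\frac{1-e^{-4\kappa_\Delta}}{3+e^{-4\kappa_\Delta}}<\frac13 .
\end{equation}
A down triangle is unfrustrated exactly when $\prod\eta_e=-1$ around its hexagon. We then call it a \emph{defect}.

Any set of defects can be realized, by choosing the signs of the vertical corners successively along each row. The TIA has no defect. If each loop picks one of its four frustrated sign patterns uniformly and independently, the defects are independent with density $1/2$. The disorder is thus a true random frustration in both directions, which no spin flip can remove.

\section{An exact loopwise scheme}

\subsection{Why the mean field closure is dropped}

In \cite{GK} the spin $S_i$ of a loop feels the field $2K(m_j+m_k)$, with $\{i,j,k\}=\{1,2,3\}$, and one imposes $\av{S_i}=m_i$. Take $K=-\kappa$ and $(m_1,m_2,m_3)=(m,-m,0)$. Then $\av{S_3}=0$ and $\av{S_2}=-\av{S_1}$, so only one equation remains,
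\[
m=\frac{2\sinh 4\kappa m}{2\cosh4\kappa m+1+e^{-4\kappa}} .
\]
The right side is below $1$ and has slope $8\kappa/(3+e^{-4\kappa})$ at the origin. An ordered solution therefore exists for all $\kappa\ge1/2$.

It is excluded in \cite{GK} by requiring the matrix $\partial\av{S_i}/\partial m_j$ to be symmetric. This is an additional selection rule, since every solution is a stationary point of $2K(m_1m_2+m_2m_3+m_3m_1)-\ln Z_{\rm loop}$. The mean field equations alone do not rule out ordering.

\subsection{Coupling the loops exactly}

Expand the product of the factors (\ref{loop}) and sum over the spins. For an even set $Y$ of sites, with $S_Y=\prod_{x\in Y}S_x$, this gives
\[
\av{S_Y}=\Xi_Y/\Xi,\qquad \Xi=\Xi_\emptyset .
\]
Here $\Xi_Y$ is a sum over the subgraphs of the honeycomb lattice whose nodes of odd degree are exactly $Y$. A loop visited through its corners $k,l$ contributes $t_{kl}$.

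If no $t_{kl}$ vanishes in $\Lambda$, we may write $t_{kl}=x_kx_l$ with complex corner weights $x_e$. This is the star-triangle transformation. The formulas obtained from it extend to vanishing $t_{kl}$ by continuity.

For a frustrated loop the $x_e$ are imaginary and $|x_e|<1/\sqrt3$. This is the critical weight of the honeycomb ferromagnet, and it is reached only at $T=0$.

\section{Solving the random antiferromagnet}

The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Setting up the walk equations}

We quote the Kac--Ward formula in the following form \cite[Section 1.4]{KLM}. Draw a finite graph in the plane with straight edges, which may cross but contain no vertex in their interior. For directed edges $e,e'$, let $\mathcal T(e,e')=x_ee^{i\theta/2}$ if $e'$ continues $e$ without backtracking, $\theta\in(-\pi,\pi)$ being the turning angle. Let $\mathcal T(e,e')=0$ otherwise. Then
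\begin{equation}\label{KW}
\det(1-\mathcal T)=\Big(\sum_{E\ \rm even}(-1)^{{\rm cr}(E)}\prod_{e\in E}x_e\Big)^2 ,
\end{equation}
where $E$ runs over the subgraphs with all degrees even and ${\rm cr}(E)$ counts crossing pairs of edges. Being polynomial, this identity holds for all complex weights.

Define two real antisymmetric matrices indexed by the corners. The matrix $A$ has one block per loop, with $A(k,k+1)=t_{k,k+1}$. The matrix $B$ has one block per site, equal to $R$, where
\[
(Ru)_k=u_{k+1}-u_{k-1},\qquad |Ru|^2=3|u|^2-(u_0+u_1+u_2)^2 .
\]

On the honeycomb lattice $\theta=\pm\pi/3$, so $e^{i\theta/2}=\pm i\,e^{-i\theta}$. The factors $e^{-i\theta}$ telescope along a walk. What remains is $-iA$ at each loop and $-iB$ at each site. Comparing the traces of powers in (\ref{KW}) gives
\begin{equation}\label{det}
\Xi^2=\det(1+AB).
\end{equation}
In the same way, consider the walks which leave a site by the corner $e$ and arrive at a site by the corner $f$. Up to a phase, their total weight is $(GA)(e,f)$, where
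\[
G=(1+AB)^{-1}=\sum_{n\ge0}(-AB)^n .
\]

\subsection{From walks back to spins}

Fix an even set $Y$. A \emph{companion} of $A$ is a matrix $s\zeta A\zeta$, where $0\le s\le1$ and $\zeta$ is a diagonal matrix of signs whose product is $-1$ around at most $|Y|$ hexagons.

\begin{lemma}
Suppose that for $A$ and all its companions $G$ exists and $|G(e,f)|\le g(v_e,v_f)$. Suppose that $g$ is symmetric, and changes by at most a factor $C_0$ when one argument moves to a neighboring site. Then, with $C$ depending only on $C_0$,
\begin{equation}\label{spin}
|\av{S_Y}|\le\prod_{x\in Y}\Big(Ce^{C\Phi(x)}\sum_{y\in Y\setminus\{x\}}g(x,y)\Big)^{1/2},
\end{equation}
where
\[
\Phi(x)=\sum_u\ \sum_{v:\,|v-u|\ge|x-u|-2}g(u,v)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Adding chords.} Pair the points of $Y$ and join the $i$-th pair by a simple polygonal chord of total weight $w_i$, in general position. At $x\in Y$ the chord starts inside an adjacent hexagon $D_x$. Let $\zeta_e=-1$ if the chords cross $e$ an odd number of times, and $\zeta_e=1$ otherwise. Replace $x_e$ by $\zeta_ex_e$. Primes refer to $A'=\zeta A\zeta$, which is a companion.

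The sum in (\ref{KW}) is now a multilinear polynomial in the $w_i$. Its constant term is $\Xi'$. Its coefficient of $\prod w_i$ is $\pm\Xi_Y$, because $\zeta$ cancels the signs due to crossings between chords and corners.

Take the Schur complement onto the directed chords. The determinant in (\ref{KW}) becomes $\Xi'^2\det(1-wM)$, where $w$ is diagonal and contains each $w_i$ twice. Up to a phase and a reordering of the columns, $M_{xy}$ is the weight of the lattice walks which come out of the chord at $x$ and enter the chord at $y$. Comparing the coefficients of $\prod w_i^2$ gives
\[
|\Xi_Y|=|\Xi'|\,|\det(M_{xy})|^{1/2}.
\]

For $x\ne y$, Section 4.1 gives $|M_{xy}|\le Cg(x,y)$. Also $M_{xx}=0$. Indeed, a walk which leaves a chord and re-enters it at the same end turns by an odd multiple of $\pi$, so it cancels with its reverse. Since $|\det(M_{xy})|\le\prod_x\sum_y|M_{xy}|$, it remains to bound $\Xi'/\Xi$.

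\emph{The ratio of partition functions.} Let $G_s$ and $G_s'$ correspond to $sA$ and $sA'$. Differentiating (\ref{det}) in $s$ gives
\begin{equation}\label{ratio}
2\ln|\Xi'/\Xi|=\int_0^1\frac{ds}{s}\sum_e\big[G_s(e,e)-G_s'(e,e)\big].
\end{equation}

Two choices of $\zeta$ with the same products around all hexagons differ by factors $\epsilon(v_e)\epsilon(\Delta_e)$, with $\epsilon=\pm1$ on the nodes. Such a change conjugates $G'_s$ by a diagonal matrix and leaves its diagonal unchanged. We may therefore choose $\zeta$ separately for each term of (\ref{ratio}).

For the term with $v_e=u$, replace the chords by rays which start at the centers of the $D_x$, point away from $u$ and avoid the nodes. The matrix $(A'-A)B$ then involves only the sites of loops met by a ray. For the ray from $D_x$, these sites satisfy $|v-u|\ge|x-u|-2$. Now
\[
G_s-G'_s=s\,G_s(A'-A)B\,G_s' .
\]
Summing the diagonal entries shows that (\ref{ratio}) is at most $C\sum_{x\in Y}\Phi(x)$.
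\end{proof}

\subsection{No ordering at non-zero temperature}

\begin{theorem}
Let the couplings be real and of any sign. Suppose that for some $0<\rho<1$ every loop satisfies
\begin{equation}\label{crit}
3\,(t_{01}^2+t_{12}^2+t_{20}^2)\le\rho^2 .
\end{equation}
Then, with $C$ depending only on $\rho$:
\begin{enumerate}
\item[(a)] $|\av{S_xS_y}|\le C\rho^{|x-y|}$.
\item[(b)] $\av{\exp\sum_xh_xS_x}\le\exp(C\sum_xh_x^2)$ for all real fields $h_x$.
\item[(c)] In an $L\times L$ box with arbitrary fixed spins outside, the local magnetizations $m_x$ satisfy $\sum_xm_x^2\le CL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A block of $A$ has norm $(t_{01}^2+t_{12}^2+t_{20}^2)^{1/2}$, and $\|B\|=\sqrt3$. So $\|AB\|\le\rho$, for $A$ and for all its companions. One application of $AB$ moves the site by at most one lattice step. The Lemma therefore applies with $g(u,v)=\rho^{|u-v|}/(1-\rho)$, and $\Phi$ is bounded. Taking $Y=\{x,y\}$ proves (a).

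(b) Suppose first that all $|h_x|\le h_0$. We have
\[
\Big\langle\exp\sum_xh_xS_x\Big\rangle=\prod_x\cosh h_x\ \sum_{Y\ \rm even}\av{S_Y}\prod_{x\in Y}\tanh h_x .
\]
The prefactor is at most $\exp(\frac12\sum h_x^2)$. By (\ref{spin}), the sum is at most
\[
\sum_Y\sum_\pi\prod_{x\in Y}C|h_x|\,\rho^{|x-\pi(x)|/2},
\]
where $\pi$ runs over the maps from $Y$ to itself without fixed point. The graph of $\pi$ splits into connected components of size $n\ge2$. If we drop their disjointness, the expression is bounded by the exponential of the sum over a single component.

There are at most $n^n$ maps on $n$ labeled points, and $\prod_i|h_{x_i}|\le h_0^{n-2}\sum_ih_{x_i}^2$. Summing the positions along a spanning tree bounds the single-component sum by
\[
\sum_{n\ge2}\frac{n^{n+1}}{n!}\,C^nh_0^{n-2}\sum_xh_x^2 .
\]
The series converges for a small $h_0$ depending on $\rho$. Larger fields are taken out of the average using $|h_xS_x|\le h_x^2/h_0$.

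(c) By (\ref{crit}) each factor (\ref{loop}) lies between $1-\rho$ and $1+\rho$. The measure with fixed outer spins thus has density at most $e^{CL}$ with respect to the free measure built from the loops inside the box. Jensen's inequality and (b), with $h_x=\varepsilon m_x$, give
\[
\varepsilon\sum_xm_x^2\le CL+C\varepsilon^2\sum_xm_x^2 .
\]
Taking $\varepsilon=1/(2C)$ proves (c).
\end{proof}

By Eq.~(\ref{a}), frustrated loops with $\kappa_\Delta\le\kappa<\infty$ satisfy (\ref{crit}) with
\[
\rho=3\,\frac{1-e^{-4\kappa}}{3+e^{-4\kappa}}<1 .
\]
Wannier's absence of order thus holds at every $T>0$ for every set of defects. By convexity (c) extends to every Gibbs state, so the Edwards--Anderson parameter $L^{-2}\sum m_x^2$ tends to zero. This excludes uniform, sublattice and spin glass order alike.

\subsection{The uniform model has the longest correlation length}

At low temperature Theorem 1 allows a correlation length of order $e^{4\kappa}$. That of the TIA is only of order $e^{2\kappa}$. We now close this gap exactly.

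Let $r(x,y)$ be the largest projection of $x-y$ on the six unit lattice vectors. It equals $|x-y|$ along an axis and is never below $\frac{\sqrt3}2|x-y|$.

\begin{theorem}
For frustrated loops with $\kappa_\Delta\le\kappa<\infty$ and any set of defects,
\[
|\av{S_xS_y}|\le C\,(1+r)\,(\tanh\kappa)^{r},\qquad r=r(x,y),
\]
where $C$ depends only on $\kappa$.
\end{theorem}

By Stephenson's result \cite{S}, the base $\tanh\kappa$ cannot be lowered.

\begin{proof}
\emph{The local equations.} Fix a corner $f$, write $\Delta_0=\Delta_f$, and put $\phi_e=G(e,f)$ and $\psi=B\phi$. Both vectors have finite support, and
\begin{equation}\label{eq}
\psi=R\phi\quad\text{at each site},\qquad
\phi=a_\Delta\,\eta R\eta\,\psi+\delta_f\quad\text{at each loop}.
\end{equation}
Here $\delta_f$ is the unit vector at $f$. We write $|\psi|_\Delta$ for the norm of $\psi$ on the three corners of $\Delta$.

\emph{A one-loop identity.} For $\nu>0$ define
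\[
N=1+\nu+\nu^{-1},\qquad b_0=1,\qquad b_1=\frac{1+\nu^2}{1+\nu},\qquad b_2=\frac{b_1}{\nu},\qquad\gamma=\nu-b_2 .
\]
Then for all real $u_0,u_1,u_2$,
\begin{equation}\label{id}
\sum_kb_k\big[Nu_k^2-(Ru)_k^2\big]+2\gamma\,u_0(Ru)_0=\big(u_0+\nu u_1+\nu^{-1}u_2\big)^2 .
\end{equation}
To check it, note that $b_1+b_2=\nu+\nu^{-1}$. On the left, the coefficients of $u_0^2,u_1^2,u_2^2$ are
\[
N-b_1-b_2=1,\qquad Nb_1-1-b_2=\nu^2,\qquad Nb_2-1-b_1=\nu^{-2}.
\]
Those of $2u_1u_2$, $2u_0u_1$, $2u_0u_2$ are $b_0=1$, $b_2+\gamma=\nu$ and $b_1-\gamma=\nu^{-1}$.

Replacing $\nu$ by $1/\nu$ keeps $N$, reverses $\gamma$, and multiplies $b_k$ by $\lambda_k$, where $(\lambda_0,\lambda_1,\lambda_2)=(1,\nu^{-1},\nu)$.

\emph{The current.} Put $\tau=\tanh\kappa$ and take $\tau<\nu\le(1+\tau)/2$. Then all $b_k\ge1/2$. Eq.~(\ref{a}) gives $a_\Delta\le1/N(\tau)$. Hence
\[
s_\Delta:=N(\nu)\,a_\Delta\le1-\vartheta,\qquad \vartheta:=1-\frac{N(\nu)}{N(\tau)}\ge c\,(\nu-\tau).
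\]
On a corner $e$ with label $k$ define
\begin{equation}\label{j}
j_e=b_k(\psi_e^2-N\phi_e^2)+2\gamma\,\delta_{k0}\,\psi_e\phi_e .
\end{equation}
This current is unchanged when $\psi_e$ and $\phi_e$ are both reversed. That is why the disorder will drop out.

At a site, Eq.~(\ref{id}) with $1/\nu$ and $u=\phi$ gives $\sum_k\lambda_kj_k\le0$.

At a loop $\Delta\ne\Delta_0$, put $u=\eta\psi$ and $s=s_\Delta$. Then
\[
\sum_kj_k=\sum_kb_ku_k^2-\frac{s^2}N\sum_kb_k(Ru)_k^2+\frac{2\gamma s}N\,u_0(Ru)_0 .
\]
The right side is concave in $s$. It equals $\sum b_ku_k^2$ at $s=0$, and is nonnegative at $s=1$ by (\ref{id}). Therefore $\sum_kj_k\ge\frac\vartheta2|\psi|_\Delta^2$. At $\Delta_0$ the source lowers this bound by at most $C(1+|\psi|_{\Delta_0})$.

\emph{Summing with a weight.} Let $X(n)$ be the horizontal coordinate of the node $n$, measured from $\Delta_0$, and put $F(n)=\nu^{-2X(n)}$. The three sites of a loop are displaced horizontally by $0,-\frac12,\frac12$ from its center, so $F(\Delta_e)=\lambda_kF(v_e)$. Grouping $\sum_eF(\Delta_e)j_e$ first by loops and then by sites gives
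\[
\sum_\Delta F(\Delta)\sum_{e\in\Delta}j_e=\sum_vF(v)\sum_{e\ni v}\lambda_kj_e\le0 .
\]
With $Q^2=\sum_\Delta F(\Delta)|\psi|^2_\Delta$, we obtain $\vartheta Q^2\le C(1+Q)$, hence $Q\le C/\vartheta$. By (\ref{eq}),
\[
|G(e,f)|\le\frac{C}{\nu-\tau}\ \nu^{X(v_e)-X(v_f)} .
\]

The class of models is invariant under rotations by $2\pi/3$ and under $X\to-X$. The reflection reverses both $A$ and $B$, so it preserves $G$. The exponent may thus be replaced by $r=r(v_e,v_f)$.

The choice $\nu=\tau+(1-\tau)/(2+r)$ gives $|G(e,f)|\le C(1+r)\tau^r$. Companions belong to the same class, and $\Phi$ is bounded. The Lemma concludes the proof.
\end{proof}

\subsection{No transition at $T=0$}

Now let each down triangle be a defect independently with probability $p$. For a given set of defects, let $\Gamma(x,y)$ be the supremum of $|\av{S_xS_y}|$ over all finite $\Lambda$ and all moduli $\kappa_\Delta$. It bounds the correlations at every $T>0$. Letting $T\to0$ at fixed $\Lambda$, it also bounds the ground state correlations.

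\begin{theorem}
There is an absolute constant $c_0>0$ such that the following holds for all $0<p\le1$. Almost surely, each site $x$ has a finite $C_x$ such that
\[
\Gamma(x,y)\le C_x\exp\big(-c_0\,p^{5/2}\,|x-y|\big)\qquad\text{for all }y .
\]
Moreover the disorder average of $\Gamma(x,y)$ decays faster than any power of $|x-y|$.
\end{theorem}

In particular the averaged linear and spin glass susceptibilities stay bounded as $T\to0$. For $p=0$ the $r^{-1/2}$ decay makes the spin glass susceptibility infinite at $T=0$.

\begin{proof}
All constants are absolute until the last step.

\emph{Local losses.} Keep $\phi,\psi$ from (\ref{eq}) and take $\nu=1$ in (\ref{j}). Then $j_e=\psi_e^2-3\phi_e^2$ and $s_\Delta=3a_\Delta<1$. Define a nonnegative loss at each node by
\[
\mathcal L_v=\Big(\sum_{e\ni v}\phi_e\Big)^2,\qquad
\mathcal L_\Delta=(1-s_\Delta^2)|\psi|_\Delta^2+\frac{s_\Delta^2}3\Big(\sum_{e\in\Delta}\eta_e\psi_e\Big)^2+3\,\delta_{\Delta,\Delta_0}.
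\]
Eq.~(\ref{eq}) and the formula for $|Ru|^2$ give
\[
\sum_{e\ni v}j_e=-\mathcal L_v,\qquad\sum_{e\in\Delta}j_e=\mathcal L_\Delta-6\phi_f\,\delta_{\Delta,\Delta_0}.
\]
Hence for any function $F$ on the nodes,
\begin{equation}\label{bal}
\sum_nF(n)\mathcal L_n=\sum_e\big[F(\Delta_e)-F(v_e)\big]j_e+6F(\Delta_0)\phi_f .
\end{equation}

\emph{A defect forces a loss.} Put $z_e=\psi_e+i\sqrt3\,\phi_e$ and $\omega=e^{2\pi i/3}$. Note that $|j_e|\le|z_e|^2$. At a site and at a loop respectively,
\begin{equation}\label{tr}
|z_{k+1}-\omega z_k|\le C\sqrt{\mathcal L_v},\qquad
|\eta_{k+1}z_{k+1}-\bar\omega\,\eta_kz_k|\le C\sqrt{\mathcal L_\Delta}.
\end{equation}
At a site, $z_{k+1}-\omega z_k$ is a linear form in $\phi$. It vanishes for $\phi=(1,-1,0)$ and its cyclic shifts, so it is a multiple of $\sum\phi_k$. At a loop with $s_\Delta=1$ and no source, the same check shows that the second form is a multiple of $\sum\eta_k\psi_k$. For $s_\Delta<1$ the error is at most $C(1-s_\Delta)|\psi|_\Delta$, and the source adds at most $\sqrt3$. All these terms are bounded by $C\sqrt{\mathcal L_\Delta}$.

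Now follow a hexagon in the direction in which the label increases at each node. By (\ref{tr}), $z$ comes back multiplied by $\omega^3\bar\omega^3\prod\eta_e=\prod\eta_e$, up to errors bounded by the $\sqrt{\mathcal L_n}$. Around a defect this factor is $-1$. So on a defect hexagon $|z_e|\le C\sum_n\sqrt{\mathcal L_n}$, the sum running over its six nodes.

\emph{A Hardy inequality.} Let $\ell(v)\ge1$ be the smallest integer such that at least three defect hexagons lie within honeycomb distance $\ell(v)$ of the site $v$. The function $\ell$ is 1-Lipschitz for that distance. A companion for $|Y|=2$ alters at most two hexagons, so it still has a defect within distance $\ell(v)$. The estimates below therefore hold for all companions, with the same $\ell$.

Write $\ell_e=\ell(v_e)$. Let $P_e$ be a path of at most $\ell_e+6$ nodes which goes from $v_e$ to a defect and then around it. Eq.~(\ref{tr}) and the Cauchy--Schwarz inequality give
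\begin{equation}\label{path}
|z_e|^2\le C\ell_e\sum_{n\in P_e}\mathcal L_n .
\end{equation}

Give the corner $e$ the length $\ell_e^{-4}$, and let $d$ be the resulting distance between nodes. The $i$-th corner of $P_e$ has $\ell\ge\max(1,\ell_e-i)$. So the $d$-length of $P_e$ is bounded by an absolute constant.

Take $F(n)=\exp(2\alpha\,d(n,v_f))$ with $0<\alpha\le1$. Then $F(v_e)\le CF(n)$ for all $n\in P_e$. Also $n\in P_e$ implies $\ell_e\ge c(1+|n-v_e|)$. Eq.~(\ref{path}) now gives
\[
Q^2:=\sum_eF(v_e)\,\ell_e^{-4}|z_e|^2
\le C\sum_nF(n)\mathcal L_n\sum_{e:\,n\in P_e}\ell_e^{-3}\le C\sum_nF(n)\mathcal L_n ,
\]
because $(1+|v|)^{-3}$ is summable in two dimensions.

On the other hand $|F(\Delta_e)-F(v_e)|\le C\alpha\,\ell_e^{-4}F(v_e)$ and $|\phi_f|\le\ell_f^2Q$. By (\ref{bal}),
\[
Q^2\le C\alpha\,Q^2+C\ell_f^2\,Q .
\]
Fix $\alpha$ so small that $C\alpha\le1/2$. Then $Q\le C\ell_f^2$, and the Lemma applies with
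\begin{equation}\label{g}
g(u,v)=C\,\ell(u)^2\,\ell(v)^2\,e^{-\alpha\,d(u,v)} .
\end{equation}
This function depends only on the defects, and not on $\Lambda$ or the temperature.

\emph{Averaging over the defects.} Tile the plane by squares of side $b=Cp^{-1/2}$. Call a square good if it contains the centers of at least three defects. The squares are independent, and for $C$ large each is bad with probability at most $2^{-10}$. In a good square $\ell\le Cb$.

A path from $u$ to $v$ has sites in a self-avoiding chain of $n=\lfloor|u-v|/2b\rfloor$ squares, which starts at the square of $u$ and in which consecutive squares touch. There are at most $8^n$ such chains. The probability that one of them has at least $n/2$ bad squares is at most $8^n\,2^n\,2^{-5n}=2^{-n}$. Each good square contributes a distinct corner of length at least $(Cb)^{-4}$. So for $|u-v|\ge2b$,
\begin{equation}\label{fpp}
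d(u,v)\ge c\,p^{5/2}|u-v|\quad\text{with probability at least }1-2^{-n},
\end{equation}
where $c$ is absolute.

All moments of $\ell(u)$ are finite and independent of $u$. By (\ref{g}), (\ref{fpp}) and H\"older's inequality, every $L^q$ norm of $g(u,v)^2$ decays exponentially in $|u-v|$. Hence every moment of $\Phi(x)$ is bounded uniformly in $x$.

Put $\varrho=|x-y|$. For any $q$, outside an event of probability at most $C(p,q)\varrho^{-q}$, the bound (\ref{fpp}) holds for $x,y$ and the four numbers $\ell(x),\ell(y),\Phi(x),\Phi(y)$ are below $\sqrt\varrho$. Eq.~(\ref{spin}) then gives
\[
\Gamma(x,y)\le C\varrho^2\exp\big(C\sqrt\varrho-\alpha c\,p^{5/2}\varrho\big).
\]
The Borel--Cantelli lemma, with $q=3$, proves the almost sure bound. Since $\Gamma\le1$ on the exceptional event, the bound on the average follows as well.
\end{proof}

\section{The ferromagnetic side}

For a uniform coupling $K$ of either sign, $t=(e^{4K}-1)/(e^{4K}+3)$. The criterion (\ref{crit}) reads $3|t|<1$, that is
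\[
-\infty<K<\tfrac14\ln3=0.27465\ldots
\]
The left end is Wannier's point $T=0$. The right end is the exact critical coupling of the ferromagnet \cite{H}, where the mean field closure gave $0.1772$ \cite{GK}. The constant $3$ in (\ref{crit}) is therefore optimal. Theorem 1 also covers any mixture of frustrated loops of bounded strength with unfrustrated $\pm K$ loops having $|K|<\frac14\ln3$.

Anisotropy is included through the weights of \cite{L}. Take $c_0,c_1,c_2>0$ with $c_0c_1+c_1c_2+c_2c_0=1$, and let $D$ be the diagonal matrix with entry $\sqrt{c_k}$ on the corners labeled $k$. Then $AB$ is conjugate to $(D^{-1}AD^{-1})(DBD)$, and $\|DBD\|=1$. The proof of Theorem 1 goes through, with constants depending also on the $c_k$, when (\ref{crit}) is replaced by
\[
\frac{t_{01}^2}{c_0c_1}+\frac{t_{12}^2}{c_1c_2}+\frac{t_{20}^2}{c_2c_0}\le\rho^2 .
\]

For a uniform anisotropic ferromagnet, choose $c_kc_l$ proportional to $t_{kl}$. The condition becomes $t_{01}+t_{12}+t_{20}<1$. Equality means that the isolated loop is fully aligned with probability $1/2$. In terms of the three couplings this is
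\[
e^{-2K_1-2K_2}+e^{-2K_2-2K_3}+e^{-2K_3-2K_1}=1 ,
\]
which is Houtappel's critical surface.

\section{Conclusion}

The three correlations of an isolated loop are enough to exclude ordering rigorously, and the resulting criterion is exact for both the uniform antiferromagnet and the ferromagnet. Since it needs no periodicity, it extends Wannier's result to every arrangement of frustration on the down triangles. Within that family the uniform antiferromagnet is extremal. It has the longest axial correlation length at each temperature, and its critical point at $T=0$ is destroyed by any density of independent defects.

Some questions remain. Theorems 2 and 3 concern free boundaries. For arbitrary boundary conditions we have proved the bound of Theorem 1(c), but not uniqueness of the Gibbs state. The exponent $5/2$ in Theorem 3 is not expected to be optimal, the distance between defects being of order $p^{-1/2}$. Finally, the model with independent $\pm J$ bonds contains unfrustrated loops, which violate (\ref{crit}) at low temperature, so it is not covered there.

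\end{document}
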